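\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\p{{\mathbb P}}
\def\oo{{\cal O}}
\def\L{{\cal L}}
\def\M{{\cal M}}
\def\N{{\cal N}}
\def\Nm{{\rm Nm}}
\def\pic{{\rm Pic}}
\newcommand{\st}[2]{\medskip\noindent\textbf{#1 #2.} --- }
\newcommand{\rk}[1]{\medskip\noindent\textsc{Remark #1.} --- }
\newcommand{\dm}{\medskip\noindent\textit{Proof --- }}
\newcommand{\fin}{\hfill$\Box$\medskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\large\bf A GLOBAL TORELLI THEOREM}
\centerline{\large\bf FOR KLEIN COVERINGS OF CURVES}

\vskip 0.8cm
\centerline{\Large\bf Introduction}
\vskip 0.6cm

This paper is about complex curves on which the group $(\Z/2)^2$ acts freely. We ask whether such a curve can be recovered from its Prym variety, and we make no generality assumption.

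\medskip

Let $C$ be a smooth projective curve of genus $g$. A \emph{Klein covering} $\pi:X\to C$ is the \'etale covering defined by a subgroup $V\simeq(\Z/2)^2$ of $JC[2]$. It is called \emph{isotropic} if the Weil pairing vanishes on $V$. Two coverings are isomorphic if the pairs $(C,V)$ are. The Prym variety $P=(\ker\Nm_\pi)^0$ has dimension $3g-3$ and is polarised by the theta divisor of $X$.

For \'etale double coverings, the Prym map is generically injective when $g\geq7$ \cite{FS}, but it is never injective \cite{Do}. Global Torelli theorems hold for double coverings with at least six branch points \cite{Ik,NO}. The Prym map of Klein coverings has been studied by Bor\'owka and Ortega, first in genus 2 \cite{BO1}. They showed that it is injective on the locus where $X$ is hyperelliptic \cite{BO2}. In genus 3 they showed that it is injective on each component of the locus where $C$ is hyperelliptic, and deduced that it is generically finite \cite{BO3}. This leaves its injectivity open in every genus $g\geq3$. We prove the following.

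\st{Theorem}{0.1}\textit{Let $g\geq3$.}

(i) \textit{A non-isotropic Klein covering of a curve of genus $g$ is determined, among all Klein coverings, by its polarised Prym variety.}

(ii) \textit{Up to isomorphism, at most two isotropic Klein coverings of curves of genus $g$ have a given polarised Prym variety.}

\medskip

The bound in (ii) is attained, so the isotropic Prym map is not always injective.

\st{Theorem}{0.2}\textit{For general $\lambda\in\C$, consider the smooth quartic}
$$(x^2+y^2+z^2-xy-yz-zx)^2+\lambda\,xyz(x+y+z)=0$$
\textit{and the isotropic Klein covering defined by the four bitangents $x$, $y$, $z$, $x+y+z$. The coverings with parameters $\lambda$ and $-432/\lambda$ are not isomorphic, but their polarised Prym varieties are.}

\medskip

We do not decide whether such pairs exist for $g\geq4$. In every genus, the ambiguity disappears if one remembers a line bundle instead of a polarisation. For $L\in\pic^{g-1}(C)$, let $\L$ be the restriction to $P$ of $\oo(\Theta_X-\pi^*L)$, where $\Theta_X\subset\pic^{4g-4}(X)$ is the theta divisor and the minus sign denotes translation. Since $\pi^*JC$ and $P$ are complementary in $JX$, the bundle $\L$ does not depend on $L$.

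\st{Theorem}{0.3}\textit{For $g\geq3$, every Klein covering is determined by the pair $(P,\L)$.}

\medskip

In the first section we recover the Galois group from $P$ and show that $\L$ is known up to at most two choices. In the second we show that $(P,\L)$ determines the twisted theta divisors of the three intermediate double coverings. This is an argument of Schottky--Jung type, arranged so that vanishing theta constants do no harm. In the third we recover the Abel--Prym curve from the Gauss map of these divisors. The use of the Gauss map goes back to Andreotti \cite{An}. In place of its branch locus we use the convex hull of the derivatives of its local inverses, which also works for special curves. The last section contains the proofs of the three theorems.

\section{The Prym variety of a Klein covering}

\subsection{Notation and reminders}

Let $\varpi:\widetilde D\to D$ be the \'etale double covering of a curve of genus $h$ defined by $\eta$, with involution $x\mapsto\bar x$ and Prym variety $R$. We use the following classical facts (\cite{Mu}, \cite[ch.~12]{BL}).
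\begin{itemize}
\item The polarisation of $J\widetilde D$ induces twice a principal polarisation on $R$.
\item We have $R[2]=\varpi^*(\eta^\perp)$, with the Weil pairing induced by that of $JD[2]$. If $\alpha\in JD[2]$ is not in $\eta^\perp$, then $\varpi^*\alpha$ lies in the second component of $\ker\Nm$.
\item The two components of $\Nm^{-1}(K_D)$ are distinguished by the parity of $h^0$. On the even one, $\Theta_{\widetilde D}$ cuts twice a theta divisor.
\item The Abel--Prym map $a(x)=x-\bar x$ takes its values in the second component of $\ker\Nm$. The cycle $a_*\widetilde D$ has degree $2h-2$, and $a^*$ identifies the 1-forms on $R$ with the anti-invariant forms on $\widetilde D$, that is with $H^0(K_D+\eta)$.
\item The system $|K_D+\eta|$ has base points if and only if $\widetilde D$ is hyperelliptic. In that case $D$ is hyperelliptic, $\eta=p-q$ for two Weierstrass points, and $|K_D+\eta|=(h-2)g^1_2+p+q$. Otherwise $a$ is an embedding.
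\end{itemize}

Now let $\pi:X\to C$ be a Klein covering with group $G=\{1,\sigma_1,\sigma_2,\sigma_3\}$. Put $C_i=X/\sigma_i$, with maps $f_i:X\to C_i$ and $\pi_i:C_i\to C$. The covering $\pi_i$ is defined by $\eta_i\in V$, and $f_i$ by $\mu_i=\pi_i^*\eta_j$, where $j\neq i$. We write $P_i\subset JC_i$ and $Q_i\subset P$ for the Prym varieties of $\pi_i$ and $f_i$. They have dimensions $g-1$ and $2g-2$, and $Q_i=(1-\sigma_i)P$. We have $\mu_i\in P_i$ if and only if $\pi$ is isotropic. Thus the kernel of $f_i^*:P_i\to P$ is $\{0,\mu_i\}$ in the isotropic case, and is zero otherwise.

Let $\nu_i:P\to P_i$ be the norm of $f_i$. Give $A=P_1\times P_2\times P_3$ the product principal polarisation, and put
$$\nu=(\nu_1,\nu_2,\nu_3):P\to A,\qquad f^*=f_1^*+f_2^*+f_3^*:A\to P.$$

\st{Proposition}{1.1}(i) \textit{The map $\nu$ is an isogeny with kernel $\Lambda=\pi^*JC[2]$, of order $4^{g-1}$. The polarisation of $P$ is the pull-back of that of $A$.}

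(ii) \textit{The kernel of $\nu^*:A=\pic^0(A)\to\pic^0(P)$ is}
$$\Lambda^\vee=\{(\pi_1^*\alpha,\pi_2^*\alpha,\pi_3^*\alpha)\ /\ \alpha\in V^\perp\}.$$
\textit{In particular $(A,\Lambda^\vee)$ determines the polarised variety $P$.}

(iii) \textit{We have $Q_i=\ker\nu_i$, so $P_i=P/Q_i$.}

\dm (i) On $P$ we have $1+\sigma_1+\sigma_2+\sigma_3=0$, so $f^*\nu=\sum(1+\sigma_i)=2$. Hence $\nu$ is an isogeny and $\nu f^*=2$. The class $\Nm_{f_i}^*\Theta_{C_i}$ corresponds to the endomorphism $1+\sigma_i$ of $JX$, so the same identity gives the assertion on polarisations. Finally $\ker\nu=f^*(A[2])=\pi^*(\eta_1^\perp+\eta_2^\perp+\eta_3^\perp)=\pi^*JC[2]$.

(ii) The kernel of $f^*$ consists of the triples $(\pi_i^*\alpha_i)$ with $\alpha_i\in\eta_i^\perp$ and $\sum\alpha_i\in V$. The kernel of $\nu^*$ is its orthogonal in $A[2]$. It therefore contains $\Lambda^\vee$, and both groups have order $4^{g-1}$.

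(iii) The isogeny $Q_1\to0\times P_2\times P_3$ pulls a principal polarisation back to twice a principal polarisation. Its degree is thus $2^{2g-2}=\deg\nu$, so $Q_1$ is the whole preimage of $0\times P_2\times P_3$.\fin

From now on $g\geq3$.

\subsection{The line bundle $\L$}

Call \emph{root} a class $L\in\pic^{g-1}(C)$ with $2L=K_C+\eta_1$. For a root $L$, the class $M=\pi_1^*L$ is a theta characteristic on $C_1$. It is even, because
$$h^0(M)=h^0(L)+h^0(K_C-L)=2h^0(L).$$
The same holds for $M+\mu_1=\pi_1^*(L+\eta_2)$. Hence $\pi^*L$ is an even theta characteristic on $X$, of norm $K_{C_1}$. It follows that $\Theta_X-\pi^*L$ cuts on $Q_1$ a divisor $2\Xi_L$, where $\Xi_L$ is a symmetric theta divisor.

\st{Lemma}{1.2}(i) \textit{For each $i$, we have $\L|_{Q_i}\simeq\oo(2\Xi)$ for every symmetric theta divisor $\Xi$ on $Q_i$.}

(ii) \textit{The divisors $\Xi_L$ are exactly the symmetric theta divisors on $Q_1$ having even multiplicity at every point of $\Lambda$.}

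(iii) \textit{The elements of $\pic^0(P)$ that are trivial on all the $Q_i$ form a group of order at most 2. This group is trivial if $\pi$ is not isotropic.}

\dm (i) This follows from the above, since $\oo(2\Xi)$ does not depend on the symmetric theta divisor $\Xi$.

(ii) Deform $(C_1,\mu_1,M)$ to a triple whose curve has no effective even theta characteristic. There the pull-back of $M$ to the double covering has no section. The parity of the multiplicity of a symmetric theta divisor at the origin is constant in families, so $\Xi_L$ has even multiplicity at $0$. The roots form a torsor under $JC[2]$. Hence the $\Xi_L$ form one orbit under $\Lambda$, and each has even multiplicity at all points of $\Lambda$.

The multiplicity of $\Xi_L$ modulo 2 is a quadratic form on $Q_1[2]$, whose polar form is the Weil pairing. It vanishes on $\Lambda$, which has order $2^{\dim Q_1}$, so $\Lambda=\Lambda^\perp$. If the translate of $\Xi_L$ by $b\in Q_1[2]$ also has even multiplicities on $\Lambda$, then $b\in\Lambda^\perp=\Lambda$.

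(iii) By Proposition 1.1 (iii), such an element can be written $\nu_1^*\delta_1=\nu_2^*\delta_2$. Then $(\delta_1,-\delta_2,0)$ is an element of $\Lambda^\vee$, given by some $\alpha\in\{0,\eta_3\}\cap V^\perp$.\fin

\subsection{The Galois group}

A prime will always refer to a second Klein covering $\pi':X'\to C'$, with $C'$ of genus $g$.

We first describe the case where $C$ is hyperelliptic (see also \cite{BO2,BO3}). Then $X\to\p_1$ is Galois with group $(\Z/2)^3$. The Weierstrass points of $C$ fall into four \emph{classes}, possibly empty, according to the lift of the hyperelliptic involution that fixes their preimages. We write $\iota_W$ for the lift attached to the class $W$. If $S$ is the union of two classes, the double covering of $\p_1$ branched along $S$ is a quotient of $X$. Let $J_S\subset P$ be the pull-back of its Jacobian. The variety $P$ is isogenous to the product of the $J_S$, and $\iota_W$ acts on $J_S$ by $-1$ if $W$ is one of the two classes, by $+1$ otherwise.

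The four cardinalities have the same parity. Suppose that it is odd. Then
$$\Lambda=JC[2]/V=\bigoplus_WE(W),$$
where $E(W)$ is the group of even subsets of $W$. For $S=W_1\cup W_2$, the pull-back map is therefore injective on points of order 2, hence injective. So $J_S$ is itself a Jacobian, with four times its principal polarisation, and $J_S[2]=E(W_1)\oplus E(W_2)$.

We use the Torelli theorem in the following form. \emph{For $|S|\geq4$, the action of a polarised isomorphism $J_S\to J_{S'}$ on points of order 2 is induced by a bijection $S\to S'$, and every bijection inducing it extends to an automorphism of $\p_1$.} Indeed the bijection is unique for $|S|\geq6$, and unique up to double transpositions for $|S|=4$.

\st{Proposition}{1.3}\textit{Every polarised isomorphism $\varphi:P\to P'$ satisfies $\varphi G\varphi^{-1}=G'$.}

\dm Let $\widehat G\supset G$ be the group of polarised automorphisms of $P$ that are trivial on the kernel of the polarisation. This kernel is $P\cap\pi^*JC$. An element of $\widehat G$ thus extends to a polarised automorphism of $JX$ which is the identity on $\pi^*JC$. By the Torelli theorem it equals $\pm u$ with $u\in{\rm Aut}(X)$, and $u$ acts by $\pm1$ on $\pi^*H^0(K_C)$. As no non-zero translation of $JC$ preserves $C$, either the sign is $+$ and $u\in G$, or the sign is $-$ and $u$ lifts a hyperelliptic involution of $C$. So $\widehat G=G$ if $C$ is not hyperelliptic, and otherwise $\widehat G$ consists of $G$ and the $-\iota_W$. By the Lefschetz formula, the traces on the tangent space of $P$ are
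$${\rm tr}(\sigma_i)=1-g,\qquad {\rm tr}(-\iota_W)=2|W|-g-1.$$

Suppose that $\varphi^{-1}G'\varphi\neq G$. Then $C$ is hyperelliptic and $\widehat G$ has order 8. The traces show that $\varphi^{-1}G'\varphi=\{1,-\iota_p,-\iota_q,\iota_p\iota_q\}$ for two classes $\{p\}$ and $\{q\}$ with one element. The other classes $W_1$, $W_2$ have at least three elements each: otherwise one class $W$ has $2g-1$ elements, $-\iota_W=1$, and $\widehat G$ has order 4. The same holds for $C'$.

The map $\varphi$ carries $\iota_p\iota_q$ to $\iota_{p'}\iota_{q'}$ and, up to exchanging $p'$ and $q'$, carries $\iota_p\iota_{W_1}$ to $-\iota_{p'}$. It also respects the isotypic components for $\widehat G$ and $\widehat G'$, which are the non-zero $J_S$. Up to exchanging $W_1'$ and $W_2'$, it therefore induces isomorphisms
$$J_{W_1\cup W_2}\to J_{W_1'\cup W_2'},\qquad J_{W_1\cup p}\to J_{W_1'\cup p'},\qquad J_{W_2\cup q}\to J_{W_2'\cup p'}.$$
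The last two show that $\varphi E(W_i)=E(W_i')$. The first gives $m\in{\rm Aut}(\p_1)$, and $m(W_i)=W_i'$ because both classes have at least three elements. On points of order 2, the second isomorphism is induced by the bijection which equals $m$ on $W_1$ and sends $p$ to $p'$. This bijection extends to an automorphism of $\p_1$, which must be $m$. Hence $m(p)=p'$. The third isomorphism gives $m(q)=p'$ in the same way, a contradiction.\fin

We shall always number the $\sigma_i'$ so that $\varphi\sigma_i=\sigma_i'\varphi$. Then $\varphi(Q_i)=Q_i'$, and $\varphi$ induces isomorphisms $P_i\to P_i'$ compatible with the $\nu_i$. They are compatible with the $f_i^*$, because $f_i^*\nu_i=1+\sigma_i$, and hence with the polarisations. In particular $\varphi(\Lambda)=\Lambda'$, and the two coverings are both isotropic or both non-isotropic.

The next statement is the theorem of \cite{BO2}. We include a short proof.

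\st{Lemma}{1.4}\textit{If $P\simeq P'$ as polarised varieties and all the curves $C_i$, $C_i'$ are hyperelliptic, then the coverings are isomorphic.}

\dm Each $\eta_i$ is a difference of two Weierstrass points. As $g\geq3$, the classes are $\{p\}$, $\{q\}$, $\{r\}$ and a set $W$ with $2g-1\geq5$ elements, and likewise for $C'$. The map $\varphi$ sends $J_{W\cup p}$, $J_{W\cup q}$, $J_{W\cup r}$ to $J_{W'\cup p'}$, $J_{W'\cup q'}$, $J_{W'\cup r'}$. This gives automorphisms $m_p$, $m_q$, $m_r$ of $\p_1$. They induce the same map $E(W)\to E(W')$, hence the same bijection $W\cup\{*\}\to W'\cup\{*\}$, where $*$ stands for the extra point. So they agree on at least four points of $W$ and are equal to one automorphism $m$. If the bijection sent some $w\in W$ to $*$, we would have $p'=m(w)=q'$. Therefore $m$ sends classes to classes.\fin

\section{The twisted theta divisor}

Put $H=H^0(C,K_C+\eta_1)$, the cotangent space of $P_1$, and
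$$\Pi=\Nm_{\pi_1}^{-1}(K_C+\eta_1)\subset\pic^{2g-2}(C_1),\qquad T=\Pi\cap\Theta_{C_1}.$$
The variety $\Pi$ consists of two translates of $P_1$. The set $T$ is the image of
$$\Sigma=\{D\in C_1^{(2g-2)}\ /\ \Nm\,D\in|K_C+\eta_1|\},$$
one of the special subvarieties studied by Welters and Beauville (see \cite{Be}).

\st{Lemma}{2.1}\textit{The set $T$ is a divisor in $\Pi$. A general point of any component of $T$ is the class of a unique effective divisor $D$. The tangent hyperplane there is the kernel of the form $\omega\in H$ with divisor $\Nm\,D$.}

\dm The variety $\Sigma$ is finite over $|K_C+\eta_1|$, so it has dimension $g-2$. The fibres of $\Sigma\to T$ are complete linear systems. Hence $T$ contains no component of $\Pi$, and the locus $h^0\geq2$ has dimension at most $g-3$. If $h^0(D)=1$, then $\Theta_{C_1}$ is smooth at $D$, with conormal the form whose divisor is $D+\bar D$. This form is $\omega$, which is non-zero on $P_1$.\fin

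For a root $L$, with $M=\pi_1^*L\in\Pi$, we set
$$\Delta_L=\{y\in P_1\ /\ M+y\in T\ \hbox{ or }\ M+\mu_1+y\in T\}.$$

\st{Proposition}{2.2}\textit{An isomorphism $(P,\L)\simeq(P',\L')$ carries the family of the sets $\Delta_L$ onto the family of the sets $\Delta_{L'}$.}

\dm We identify $(P,\L)$, the $Q_i$ and the $P_i$ with their primed versions. Let $L$ be a root. By Lemma 1.2 (ii) there is a root $L'$ on $C'$ with $\Xi_{L'}=\Xi_L$. By symmetry, it is enough to show that $\Delta_{L'}=\Delta_L$.

Let $s,s'\in H^0(P,\L)$ be the sections defined by $\Theta_X-\pi^*L$ and $\Theta_{X'}-\pi'^*L'$. They have the same divisor on $Q_1$, so we may scale them so that $s-s'$ vanishes on $Q_1$. Since $h^0(X,f_1^*N)=h^0(N)+h^0(N+\mu_1)$ for every line bundle $N$ on $C_1$, the set $\Delta_L$ is the zero set of $s\circ f_1^*$. We shall prove that
$$e=(s-s')\circ f_1^*=0.$$

The pull-back of $\Theta_X$ to $\pic^{2g-2}(C_1)$ is the sum of $\Theta_{C_1}$ and its translate by $\mu_1$: the supports agree, and so do the cohomology classes. The bundle $\M=\oo(\Theta_{C_1}-\pi_1^*L)|_{P_1}$ does not depend on $L\in\pic^{g-1}(C)$. Taking for $L$ a theta characteristic whose pull-back to $C_1$ is even, we see that $\M=\oo(2\Xi)$, with $\Xi$ a symmetric theta divisor on $P_1$. Thus $s\circ f_1^*$ is a product of two sections of $\M$, and so is $s'\circ f_1^*$.

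Let $\theta_m$ be the $4^{g-1}$ theta functions of $P_1$ with half-integer characteristics. The functions $\theta_m(2y)$ form a basis of $H^0(\M^2)$. By the classical addition formula, the image of $H^0(\M)\otimes H^0(\M)$ is spanned by the products $\theta_m(0)\theta_m(2y)$. Hence
$$e\in\langle\,\theta_m(2y)\ /\ \theta_m(0)\neq0\,\rangle.\eqno(1)$$

On the other hand, write $\L=\nu^*\N$, with $\N$ representing the principal polarisation of $A$. We have
$$H^0(P,\L)=\bigoplus_{\beta\in\Lambda^\vee}H^0(A,\N\otimes\beta).$$
Each summand is spanned by a product $\xi_\beta\boxtimes\zeta_\beta$, where $\xi_\beta$ defines a theta divisor on $P_1$ and $\zeta_\beta$ one on $P_2\times P_3$. Write $s-s'=\sum c_\beta\,\xi_\beta\boxtimes\zeta_\beta$. Since $Q_1$ is the whole preimage of $0\times P_2\times P_3$, the space $H^0(Q_1,\L)$ has a similar decomposition, with basis the $\zeta_\beta$. The vanishing of $s-s'$ on $Q_1$ thus means that $c_\beta\xi_\beta(0)=0$ for all $\beta$. As $\nu f_1^*(y)=(2y,0,0)$, we obtain
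$$e(y)=\sum_{\xi_\beta(0)=0}c_\beta\,\zeta_\beta(0)\,\xi_\beta(2y).$$
The divisor of $\xi_\beta(2y)$ belongs to $|\M^2|$, so $\xi_\beta$ is proportional to one of the $\theta_m$. Therefore
$$e\in\langle\,\theta_m(2y)\ /\ \theta_m(0)=0\,\rangle.\eqno(2)$$
Together, (1) and (2) give $e=0$.\fin

\section{Recovering the Abel--Prym curve}

Put $n=2g-2$. Let $n_0$ be the degree of the moving part of $|K_C+\eta_1|$. It equals $n-2$ if $C_1$ is hyperelliptic and $n$ otherwise. Let $\gamma:C\to\Gamma\subset\p_{g-2}$ be the Prym-canonical map. We write $d$ for the degree of the curve $\Gamma$, so that $n_0=d\cdot\deg\gamma$, and $a$ for the Abel--Prym map of $C_1$.

\subsection{The local inverses of the Gauss map}

Let $U\subset|K_C+\eta_1|$ be a small ball of reduced divisors, which we shall shrink when needed. Choose holomorphic maps $x_1,\dots,x_n:U\to C_1$ lifting the $n$ zeros of $\omega\in U$. For $\varepsilon\in\{\pm1\}^n$, define $N_\varepsilon:U\to T$ by
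$$N_\varepsilon=\sum_{\varepsilon_i=1}x_i+\sum_{\varepsilon_i=-1}\bar x_i.$$
The class of $\sum(x_i+\bar x_i)$ is constant, so the differential of $N_\varepsilon$ is
$$q_\varepsilon=\sum\varepsilon_iq_i,\qquad\hbox{where}\quad q_i=\tfrac12\,{\rm d}(a\circ x_i).$$
Identify $T_\omega U$ with $H/\omega$. Differentiating the zero $x_i$ of $\omega+t\alpha$, we find that $q_i(\omega):H/\omega\to H^\vee$ is the symmetric bilinear form on $H/\omega$ given by
$$(\alpha,\beta)\mapsto-{\rm Res}_{x_i}\frac{\alpha\beta}{\omega}.\eqno(3)$$
It is zero if $\pi_1x_i$ is a base point. Otherwise it has rank one, and its image is the line $\gamma(\pi_1x_i)$.

We say that $\varepsilon$ is \emph{good} if $q_\varepsilon(\omega)$ is non-degenerate on $H/\omega$ for general $\omega$. This property is invariant under monodromy. After shrinking $U$, the $q_\varepsilon$ with $\varepsilon$ good are non-degenerate on all of $U$, and each hyperplane $\omega\in U$ cuts $\Gamma$ in $d$ points in linearly general position.

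A \emph{branch} of $\Delta_L$ is a generically immersive holomorphic map $y:U\to P_1$, with image in $\Delta_L$, such that $\omega$ vanishes on the image of ${\rm d}y(\omega)$ for all $\omega\in U$.

\st{Lemma}{3.1}\textit{The branches of $\Delta_L$ are those of the maps $N_\varepsilon-M$ and $N_\varepsilon-M-\mu_1$, with $\varepsilon$ good, that take their values in $P_1$. Every good $\varepsilon$ occurs for some root $L$.}

\dm These maps are branches by (3). Conversely, the image of a branch contains an open subset of a component of $\Delta_L$, and Lemma 2.1 applies. For the last assertion, note that replacing $L$ by $L+\alpha$, with $\alpha\in JC[2]$ outside $\eta_1^\perp$, moves $M$ to the other component of $\Pi$.\fin

\st{Lemma}{3.2}\textit{Consider a second covering, possibly equal to the first, and a polarised identification $P_1=P_1'$. Suppose that $q_i=\lambda q_j'\neq0$ on $U$ for a real constant $\lambda$. Then $\lambda=\pm1$ and $n_0=n_0'$.}

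\dm Comparing images, we get $\gamma\pi_1x_i=\gamma'\pi_1'x_j'$. So $(x_i,x_j')$ maps $U$ into an irreducible curve of $C_1\times C_1'$. Let $Y$ be its normalisation, with its finite projections $u$ and $u'$. On $Y$ we have ${\rm d}(a\circ u)=\lambda\,{\rm d}(a'\circ u')$. Integrating along the cycles of $Y$ shows that $\lambda$ is rational. Both Abel--Prym cycles have degree $2g-2$, so integrating the invariant K\"ahler form of $P_1$ over $Y$ gives $\deg u=\lambda^2\deg u'$. The degree of the common map $Y\to\p_{g-2}$ gives $n_0\deg u=n_0'\deg u'$. Hence $\lambda^2=n_0'/n_0$. Since $(g-1)/(g-2)$ is not the square of a rational number, we have $n_0=n_0'$.\fin

A holomorphic function with real values is constant. After shrinking $U$, we may therefore assume that any two of the non-zero $q_i$, $q_j'$ are either equal up to sign on $U$, or linearly independent over $\R$ at every point of $U$.

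\subsection{A zonotope}

Fix $\omega\in U$. In the real vector space underlying the space of symmetric forms on $H/\omega$, consider the polytope
$$Z=\sum_i\,[-q_i,q_i].$$
It is the convex hull of all the $q_\varepsilon$. The point $q_\varepsilon$ lies on the face where a real linear form $\ell$ is maximal if and only if $\varepsilon_i\ell(q_i)\geq0$ for all $i$.

Suppose that no $q_i$ is zero. Then a vertex $v$ equals $q_\varepsilon$ for a unique $\varepsilon$. On an edge issuing from $v$, consider the point of the form $q_{\varepsilon'}$ which is different from $v$ and nearest to $v$. We call it a \emph{neighbour} of $v$. The $q_i$ parallel to the edge are equal up to sign, so every $\varepsilon'$ representing a neighbour differs from $\varepsilon$ in exactly one place.

\st{Lemma}{3.3}\textit{The vertices of $Z$ are non-degenerate forms. If $C_1$ is not hyperelliptic, so are their neighbours.}

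\dm We have $d\geq g-2$. If $d>g-2$, then $g\geq4$, there are no base points, and $\deg\gamma\leq2$. There are thus three cases.

\smallskip

1. \textit{$d=g-2$.} The $d$ points of the hyperplane section are independent. So $q_\varepsilon$ is non-degenerate if and only if, for each of these points, the sum of the $\varepsilon_iq_i$ lying over it is non-zero. At a vertex, some $\ell$ is positive on all the non-zero $\varepsilon_iq_i$, and the condition holds. For a neighbour, take an $\ell$ defining the edge. It is positive on each partial sum, unless all the terms of that sum are parallel to the edge. In that case the sum is $\pm(\deg\gamma-2)q_i$. This is not zero, because $\deg\gamma=(2g-2)/(g-2)>2$.

\smallskip

2. \textit{$d=g-1$ and $\deg\gamma=2$.} The linear system being complete, $\Gamma$ is an elliptic normal curve. Both $K_C$ and $K_C+\eta_1$ are pull-backs from $\Gamma$, and $\gamma^*$ is injective. Hence $C_1=C\times_\Gamma\widetilde\Gamma$ for an \'etale double covering $\widetilde\Gamma\to\Gamma$. Let $\tau$ be the involution of $C_1$ over $\widetilde\Gamma$. It acts by $-1$ on $H$. Choose the lifts so that $x_{j+g-1}=\tau x_j$ for $j\leq g-1$. Then $q_{j+g-1}=-q_j$ by (3).

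The vertices are among the forms $\sum_{j\leq g-1}\pm2q_j$. Turning around the hyperplanes through a branch point of $\gamma$ exchanges $x_j$ and $\tau x_j$ for a single $j$, and any $j$ can occur. These $2^{g-1}$ forms are thus conjugate under monodromy. The polynomial $\det(\sum t_jq_j)$ is non-zero and has degree at most one in each variable, so it does not vanish on all of $\{\pm2\}^{g-1}$. Hence all these forms are non-degenerate. For a neighbour, exactly one of the $g-1$ coefficients is zero. The other $g-2$ points are independent, so the form is non-degenerate.

\smallskip

3. \textit{$\gamma$ is birational.} We show that every $\varepsilon$ is good. Let $\mathcal W$ be the monodromy group, acting on the $2n$ points $x_i,\bar x_i$. It is transitive, because the pairs $(x,\omega)$ with $\omega(x)=0$ form a projective bundle over $C_1$. It maps onto the symmetric group $\mathfrak S_n$ by the uniform position theorem \cite[ch.~III]{ACGH}. A simply tangent hyperplane gives an element $(x_i\,x_j)(\bar x_i\,\bar x_j)$ or $(x_i\,\bar x_j)(\bar x_i\,x_j)$. By conjugation, $\mathcal W$ contains at least one of these two reflections for every pair $\{i,j\}$.

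Suppose that it contains exactly one for every pair. These reflections then generate a normal subgroup whose orbits, after renaming, are $\{x_1,\dots,x_n\}$ and $\{\bar x_1,\dots,\bar x_n\}$. Now $\mathcal W$ is generated by loops around general points of the components of the discriminant. These components are the dual hypersurface of $\Gamma$ and the families of hyperplanes through the image of a ramification point of $\gamma$. A general member of each has a simple zero. So each generator has a fixed point and preserves the two orbits, which contradicts transitivity.

Thus $\mathcal W$ contains both reflections for some pair, hence all changes of an even number of signs. If some $\varepsilon$ were not good, the non-zero polynomial $F(t)=\det(\sum t_iq_i)$ would satisfy $F=\pm t_1\cdots t_nF$ on $\{\pm1\}^n$. The squarefree monomials are independent functions on this set. Those on the left have degree $g-2$. Those on the right have degree $g$, after reduction modulo the $t_i^2-1$. This is impossible.\fin

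\subsection{The reconstruction}

\st{Proposition}{3.4}\textit{Suppose that $(P,\L)\simeq(P',\L')$. Then $C_1$ is hyperelliptic if and only if $C_1'$ is. If they are not, the two Klein coverings are isomorphic.}

\dm Identify $P_1$ and $P_1'$, and use the same ball $U$ for both coverings. By Proposition 2.2 and Lemma 3.1, the non-degenerate forms $q_\varepsilon$ are the same for the two coverings. By Lemma 3.3 their convex hull is $Z=Z'$. Comparing the directions of the edges, we find $i$ and $j$ with $q_i=\pm q_j'\neq0$ on $U$. Lemma 3.2 gives $n_0=n_0'$, which is the first assertion.

Suppose now that the curves are not hyperelliptic. Exchanging $x_j'$ and $\bar x_j'$ if necessary, we have $q_i=q_j'$. The two Abel--Prym curves are then translates of each other. Any such translation gives an isomorphism $h:C_1\to C_1'$ with
$$a'(hx)-a'(hy)=a(x)-a(y)\qquad\hbox{for all }x,y\in C_1.$$
In particular $h^*$ respects the spaces of anti-invariant forms, and also their orthogonal complements, which are the spaces of invariant forms. Since ${\rm Aut}(C_1)$ acts faithfully on forms, $h$ commutes with the involutions. It descends to an isomorphism $(C,\eta_1)\simeq(C',\eta_1')$, and $h_*$ is the identity on $P_1$. As $V=(\pi_1^*)^{-1}\{0,\mu_1\}$, it remains to obtain $h_*\mu_1=\mu_1'$.

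In the isotropic case this is automatic, because $\mu_1$ and $\mu_1'$ both generate the kernel of $f_1^*:P_1\to P$.

In the non-isotropic case we choose the translation more carefully. Take roots with $\Delta_L=\Delta_{L'}$. Since $\mu_1\notin P_1$, each good $\varepsilon$ gives exactly one branch of $\Delta_L$. Choose a vertex of $Z$ and an edge issuing from it. By Lemma 3.3, the neighbour on this edge is the nearest non-degenerate $q_\varepsilon$, so it is the same for both coverings. Choose branches $y_0$ and $y_1$ whose differentials at $\omega$ are the vertex and its neighbour. For each covering, their sign vectors differ in exactly one place. Since $y_0-y_1$ takes its values in $P_1$, we get, for some $k$ and $l$,
$$y_0-y_1=\pm a\circ x_k+\mu_1=\pm a'\circ x_l'+\mu_1'.$$
The symmetric curves $a(C_1)+\mu_1$ and $a'(C_1')+\mu_1'$ of $P_1$ are therefore equal. Let $h$ be the resulting isomorphism. Then
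$$a'(hx)+\mu_1'=a(x)+\mu_1=h_*(a(x)+\mu_1)=a'(hx)+h_*\mu_1,$$
so $h_*\mu_1=\mu_1'$.\fin

\section{The fibres of the Prym map}

\subsection{The Torelli theorems}

\textit{Proof of Theorem 0.3.} --- Suppose that $(P,\L)\simeq(P',\L')$. Proposition 3.4 holds for each of the three indices. If one of the $C_i$ is not hyperelliptic, it gives the result. Otherwise it shows that the three $C_i'$ are hyperelliptic too, and Lemma 1.4 applies.\fin

\noindent\textit{Proof of Theorem 0.1.} --- Fix $\pi$, and let $\varphi:P\to P'$ be a polarised isomorphism. By Proposition 1.3 and Lemma 1.2 (i), the element $\delta=\varphi^*\L'\otimes\L^{-1}$ of $\pic^0(P)$ is trivial on all the $Q_i$. By Theorem 0.3, two coverings $\pi'$ that give the same $\delta$ are isomorphic. By Lemma 1.2 (iii), there is only one possible $\delta$ if $\pi$ is not isotropic, and there are at most two otherwise.\fin

\subsection{Pairs of isotropic coverings in genus 3}

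We recall the description of Prym varieties in genus 3 (\cite[ch.~VI, exercises F]{ACGH}, \cite[\S5]{Br}). Write a smooth quartic as $F_0F_2=F_1^2$, with the $F_i$ quadratic. The equations $F_0=r^2$, $F_1=rs$, $F_2=s^2$ define an \'etale double covering, which is a canonical curve of genus 5 in $\p_4$. Its net of quadrics is block diagonal, so its discriminant is the union of a conic and a cubic (see also \cite[\S1]{AGP}). The conic consists of the quadrics
$$u^2F_0+2uF_1+F_2-(ur+s)^2,\qquad u\in\p_1.$$
Their rulings form a curve of genus 2, the double covering of $\p_1$ branched where the form $u^2F_0+2uF_1+F_2$ is degenerate. Each ruling cuts a pencil of degree 4 on the curve of genus 5, and this identifies the curve of genus 2 with the theta divisor of the Prym variety.

\medskip

\noindent\textit{Proof of Theorem 0.2.} --- Put $\lambda=36k$ and
$$(l_1,l_2,l_3,l_4)=(-x-y-z,\,x,\,y,\,z),\qquad q=xy+yz+zx-\tfrac13(x+y+z)^2.$$
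The quartic $C$ has equation $q^2=4k\,l_1l_2l_3l_4$, and we must compare the parameters $k$ and $k'=-1/(3k)$. The conic $q$ avoids the six points $l_i=l_j=0$, so $C$ is smooth for general $k$ by Bertini's theorem. The bitangents $l_i$ define odd theta characteristics $\kappa_i$ with $\sum\kappa_i=2K_C$. They form a coset of the group $V$ with elements $\eta_i=\kappa_1-\kappa_{i+1}$. As the four parities are equal, $V$ is isotropic.

\smallskip

\textit{The covering determines $k$.} The symplectic space $V^\perp/V$ has dimension 2, so exactly one coset of $V$ consists of four odd theta characteristics. An isomorphism between two of our coverings is thus a projectivity that permutes the four lines. Since $\sum l_i=0$, it permutes the forms $l_i$ up to a common scalar. It also preserves the conic $q$, which cuts the points of contact, and hence its singular point $(1:1:1)$. The values of the $l_i$ at this point are $(-3,1,1,1)$. So the projectivity is a permutation of $x,y,z$, and does not change $k$.

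\smallskip

\textit{The surface $P_1$.} Take $F_0=l_1l_2$, $F_1=q/2$, $F_2=kl_3l_4$, and put $v=k/u$. Using the coordinates $x$, $y+z$, $y-z$, one finds that the determinant of $q+u\,l_1l_2+v\,l_3l_4$ is a constant multiple of
$$(1+v)\left(u^2-u+k+\tfrac v3\right).$$
Put $u=-kt$. Then $P_1$ is the Jacobian of the curve branched at $t=0,1,\infty$ and at the roots of
$$R_k(t)=3k^2t^3+3kt^2+3kt-1.$$
The rulings at $t=\infty$ and $t=0$ cut the pencils $\pi_1^*\kappa_1$ and $\pi_1^*\kappa_3$. So $\mu=\mu_1$ is the point of order 2 given by the pair $\{0,\infty\}$.

\smallskip

\textit{The group $\Lambda^\vee$.} The cyclic permutation $\rho$ of $x,y,z$ permutes the $\eta_i$ cyclically. It identifies $P_2$ and $P_3$ with $P_1$, up to sign. Its eigenvalues on $H^0(K_C)$ are the three cube roots of unity, so $JC[2]^\rho$ has order 4. This group is orthogonal to $V=(1-\rho)V$, whence $V^\perp=V\oplus JC[2]^\rho$. Put $B=\pi_1^*(JC[2]^\rho)$, a complement of $\langle\mu\rangle$ in $\mu^\perp\subset P_1[2]$. By Proposition 1.1, the group $\Lambda^\vee\subset P_1^3$ is generated by
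$$(\mu,\mu,0),\qquad(0,\mu,\mu),\qquad(b,b,b)\ \hbox{ for }b\in B.$$

The group $B$ is invariant under monodromy in $k$. As a quadratic polynomial in $k$, $R_k(t)$ has discriminant $3t^2(3t^2+10t+3)$, which is not a square. It is thus irreducible in $\C[k,t]$, and the monodromy contains a cyclic permutation of the three roots of $R_k$. The only complement of $\langle\mu\rangle$ in $\mu^\perp$ invariant under this permutation is the group formed by $0$ and the three pairs of roots. This group is therefore $B$.

\smallskip

\textit{Conclusion.} We have
$$t^3R_k(1/t)=-3k^2R_{k'}(t).$$
The map $t\mapsto1/t$ preserves $\{0,\infty\}$, fixes $1$, and sends the roots of $R_k$ to those of $R_{k'}$. It gives a polarised isomorphism $P_1\to P_1'$ carrying $\mu$ to $\mu'$ and $B$ to $B'$. Applying it to the three factors, we get $(A,\Lambda^\vee)\simeq(A',\Lambda'^\vee)$. Proposition 1.1 now gives $P\simeq P'$.\fin

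\rk{4.1}Proposition 1.1 also holds in genus 2. There an isotropic covering is given by three pairs of points of $\p_1$, and $V^\perp=V$. So $P$ depends only on the three elliptic curves $P_i$ and their points $\mu_i$. Take the pairs $\{0,\infty\}$, $\{\alpha,\alpha^{-1}\}$, $\{s\beta,s\beta^{-1}\}$, and replace $s$ by $s'$, where
$$s+s^{-1}+s'+s'^{-1}=(\alpha+\alpha^{-1})(\beta+\beta^{-1}).$$
This inverts the cross-ratio of the last two pairs and leaves the other two cross-ratios unchanged, so it preserves the three $(P_i,\mu_i)$. For general parameters it changes the covering. The isotropic Prym map is thus not injective in genus 2 either. This appears to conflict with the isotropic case of the injectivity statement of \cite{BO1}, which is not used here.

\end{document}
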